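\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\df}{\textbf}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\smov}{smov}
\DeclareMathOperator{\inv}{inv}

\title{The Complexity of Minimizing Moves in Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{tangle} draws a permutation of $n$ elements by $n$ paths that run
down the page and cross by exchanging neighbouring positions. A \textit{move}
is a maximal diagonal segment of a path. We prove that finding a tangle with
the fewest moves for a given permutation is NP-hard, and that even
approximating the minimum within some constant factor greater than $1$ is
NP-hard. We also prove that exact minimization is NP-hard when no two paths may
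cross twice. This answers both complexity questions of Bereg, Holroyd,
Nachmanson and Pupyrev. We settle a further question of theirs by showing that
tangles without holes need depth $\Theta(n\log n)$ in the worst case. The main
tool is a frame of auxiliary paths that forces every nearly optimal tangle to
respect a prescribed grid of capacities.
\end{abstract}

\maketitle

\section{Introduction}

Write permutations in one-line notation. A \df{tangle} of \df{depth} $D$ is a
sequence $\pi_0,\ldots,\pi_D$ in $S_n$, starting at the identity, in which each
term arises from the previous one by disjoint \df{swaps} of neighbouring
entries. It \df{performs} the permutation $\pi_D$. If the terms are written one
below another, each element traces out a \df{path}, which at every step goes
left, goes right, or stays in place. A \df{move} of a path is a maximal run of
consecutive steps to the left (an \df{L-move}) or to the right (an
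\df{R-move}). A tangle is \df{simple} if no two paths cross more than once. Let
$\mov(\pi)$ be the least total number of moves in a tangle performing $\pi$,
and let $\smov(\pi)$ be the least number in a simple one.

These quantities were introduced by Bereg, Holroyd, Nachmanson and Pupyrev
\cite{corners,moves}, who sought drawings of permutations that are easy for the
eye to follow. In \cite{moves} they proved that $\mov(\pi)\le 4n$ and
$\smov(\pi)\le n\lceil\log_2 n\rceil$ for all $\pi\in S_n$. In \cite{corners}
they gave polynomial-time algorithms that find optimal tangles for two special
classes of permutations. They asked for the complexity of finding an optimal
tangle in general, with and without the requirement of simplicity
\cite[Section~6, questions (i) and (ii)]{corners}. (The questions are phrased
in terms of corners, of which there are two for each move.) We answer both. Our
first main result excludes even a close approximation.

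\begin{theorem}\label{general}
Deciding whether $\mov(\pi)\le K$ is NP-complete. Moreover, there is a constant
$\varepsilon>0$ such that, given $\pi\in S_n$ and an integer $K\le 2n$, it is
NP-hard to distinguish $\mov(\pi)\le K$ from $\mov(\pi)>K+\varepsilon n$.
\end{theorem}

Thus $\mov$ has no polynomial-time approximation scheme unless
$\mathrm P=\mathrm{NP}$. On the other hand, it can be approximated within a
factor of $4$: cut $\pi$ into the smallest intervals that it preserves, apply
the bound of \cite{moves} to each interval of length at least $2$, and note
that every path in such an interval must move. So the threshold for efficient
approximation is a constant strictly greater than $1$.

In a simple tangle the crossing pairs are determined by the permutation. This
destroys the gadgets behind Theorem~\ref{general}, which depend on double
crossings. A different reduction shows that choosing \emph{where} to make the
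crossings is already hard.

\begin{theorem}\label{simple}
Computing $\smov(\pi)$ is NP-hard.
\end{theorem}

The reduction for Theorem~\ref{simple} is a Turing reduction, and it gives no
constant approximation gap.

In both reductions the choices are encoded by the holes of a tangle. It is
natural to ask what forbidding holes costs. Draw a $45^\circ$-rotated square
around each swap. Call a tangle \df{solid} if these squares tile a simply
connected region whose top and bottom boundaries consist of North-East and
South-East steps, and whose left and right boundaries consist of South-West and
South-East steps. Open problem~4 of \cite{moves} observes that depth $O(n^2)$
suffices for solid tangles, and asks how much is necessary. We determine the
order of growth.

\begin{theorem}\label{solid}
For $n\ge12$, every $\pi\in S_n$ is performed by a solid tangle of depth
$2n\lceil\log_2 n\rceil+1$. The proportion of $\pi\in S_n$ performed by a solid
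tangle of depth at most $\frac12 n\log_2 n-2n$ tends to $0$ as $n\to\infty$.
\end{theorem}

\subsection*{Background}

The two tractable classes of \cite{corners} consist of the permutations that
have a tangle with at most one move per path, and those that have a simple
tangle with at most one move per path in each direction. The analysis of the
second class rests on the fact that opposite sides of a rectangle formed by four
moves carry equally many crossings. The same fact drives a lower bound in
\cite{moves}, and it is the starting point of our Lemma~\ref{load}.

Other work on tangles has concentrated on depth, beginning with Wang's study of
channel routing \cite{wang}. Kawahara, Saitoh and Yoshinaka \cite{ksy} showed
that odd-even sorting uses at most one step more than necessary. Firman,
Kindermann, Ravsky, Wolff and Zink \cite{firman} proved that minimizing depth is
NP-hard when the input specifies how often each pair of paths must cross. Our
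input is only a permutation, so every constraint has to be enforced through the
number of moves. We know of no earlier hardness result for this objective.

The switching problem in Section~\ref{s:general} is a gap version of the word
problem for products of symmetric groups of Garey, Johnson, Miller and
Papadimitriou \cite{gjmp}. Aichholzer et al.\ \cite{trees} used that problem to
prove hardness of token swapping on trees. Our variable gadget adapts the
reduction from satisfiability to disjoint paths of Even, Itai and Shamir
\cite{eis}. Theorem~\ref{simple} starts from Wagner's theorem on partitions
into monotone subsequences \cite{wagner}. For Theorem~\ref{solid} we show that
solid tangles simulate a stack and a queue; sorting with such devices is
classical \cite{knuth,tarjan,felsner}.

\subsection*{Further notation and conventions}

Two paths are \df{inverted} if their initial and final orders differ, and
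$\inv(\pi)$ is the number of inverted pairs. A path is \df{straight} if it has
exactly one move. If that move is an R-move, then other paths can cross it only
from right to left. Hence each does so at most once, and does so exactly when
the two are inverted. The mirror statement holds for an L-move.

A swap of positions $x$ and $x+1$ at step $t$ has \df{location} $(x,t)$. We
allow all times to be shifted by a constant. The \df{cell} $(u,v)$ is the
location $(u+v-1,\,v-u)$. The cells with a given $u$ form a \df{row}, which runs
South-East, and those with a given $v$ form a \df{column}, which runs
South-West. Cells never overlap, so any finite set of them defines a tangle.
Its moves are the maximal runs of filled cells in the rows and columns. A path
that arrives at an empty cell along a row leaves along the column, and vice
versa. This is the usual picture of a pipe dream \cite{rc}. A \df{reduced word}
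is the list of swap positions of a simple tangle with one swap per step.

\subsection*{Organization of the paper}

Section~\ref{s:frame} constructs the frame that is common to both reductions.
Theorems~\ref{general} and~\ref{simple} are proved in
Sections~\ref{s:general} and~\ref{s:simple}. Section~\ref{s:solid}, which is
independent of the others, proves Theorem~\ref{solid}.

\section{The frame}\label{s:frame}

The frame surrounds a given permutation with many additional paths. If enough
of these are straight, the original paths are confined to a grid.

\subsection{Walls and lanes}

The data are $p\ge1$ row widths and $q\ge1$ column widths, each equal to $1$ or
$2$, and a thickness $M\ge2$. Put $h=3(p+q)$. There are $6h$ \df{walls}
$R_1,\ldots,R_{3h}$ and $L_1,\ldots,L_{3h}$. Each is a group of $M$ paths that
are consecutive, and in the same order, at the start and at the end. The
initial and final orders of the walls are
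\begin{gather*}
R_1\,L_1\,R_2\,L_2\cdots R_{3h}\,L_{3h},\\
L_1\cdots L_h\;\;L_{h+1}\,R_1\,L_{h+2}\,R_2\cdots L_{3h}\,R_{2h}\;\;
R_{2h+1}\cdots R_{3h}.
\end{gather*}
Thus $R_i$ and $L_j$ are inverted exactly when $i\le j\le i+h$.

\df{Row lane} $i$ lies between $R_{i-1}$ and $R_i$, and \df{column lane} $j$
lies between $L_{j-1}$ and $L_j$. For $2\le i\le 2h$, \df{dock} $i$ is the gap
between $R_{i-1}$ and $L_{i+h}$ in the final order. Row lane $i$ and column
lane $i+h$ both end there. See Figure~\ref{f:frame}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\clip (2.6,-4) rectangle (12.4,0);
\fill[red!12] (4,0)--(6,0)--(10,-4)--(8,-4)--cycle;
\fill[blue!12] (9,0)--(11,0)--(7,-4)--(5,-4)--cycle;
\fill[black!25] (7.5,-1.5)--(8.5,-2.5)--(7.5,-3.5)--(6.5,-2.5)--cycle;
\foreach \k in {-1,...,8}{
 \draw[line width=2pt,black!45] (2*\k,0)--++(4,-4);
 \draw[line width=2pt,black!45] (2*\k+1,0)--++(-4,-4);}
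\end{scope}
\draw[thick,red,->] (5.5,0)--(5.5,-.5)--(8.5,-3.5)--(8.5,-4);
\draw[thick,blue,->] (8.5,0)--(9.25,-.75)--(6.5,-3.5)--(6.5,-4);
\begin{scope}[every node/.style={font=\scriptsize}]
\node[above] at (4,0) {$R_{i-1}$};
\node[above] at (5,0) {$L_{i-1}$};
\node[above] at (6,0) {$R_i$};
\node[above] at (8,0) {$R_{j-1}$};
\node[above] at (9,0) {$L_{j-1}$};
\node[above] at (10,0) {$R_j$};
\node[above] at (11,0) {$L_j$};
\node[below] at (5.9,-4) {$R_{j-h-1}$};
\node[below] at (7,-4) {$L_j$};
\node[below] at (8,-4) {$R_{i-1}$};
\node[below] at (9,-4) {$L_{i+h}$};
\end{scope}
\end{tikzpicture}
\caption{Schematic picture of the frame. Grey lines are walls. Row lane $i$
and column lane $j$ meet in the dark room. The two arrows run from the entry
slots of these lanes to their exit slots.}\label{f:frame}
\end{figure}

The \df{open} lanes are the row lanes with index in $I$ and the column lanes
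with index in $J$, where
\[
I=\{h+3,h+6,\ldots,h+3p\},\qquad J=\{h+3p+3,h+3p+6,\ldots,2h\}.
\]
All other lanes are \df{closed}. Assign the given widths to the open lanes in
order. Denote them by $a_i$ for $i\in I$ and $b_j$ for $j\in J$, and let
$A=\sum a_i$ and $B=\sum b_j$. Each open lane has as many \df{entry slots} in
the initial order, and as many \df{exit slots} in the final order, as its width:
\begin{itemize}
\item row lane $i$ has its entry slots between $L_{i-1}$ and $R_i$, and its
exit slots in dock $i$;
\item column lane $j$ has its entry slots between $R_{j-1}$ and $L_{j-1}$, and
its exit slots in dock $j-h$.
\end{itemize}
The entry slots of a column lane lie on the far side of the wall $L_{j-1}$.
This is deliberate: it forces an extra move, during which two paths can be
exchanged for free.

The slots are occupied by $A+B$ \df{core} paths, numbered from left to right in
the initial order. Given $\sigma\in S_{A+B}$, place them in the exit slots in
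the order $\sigma$. The result is the \df{framed permutation} $\pi\in S_n$,
where $n=6hM+A+B$. A core path that enters by row lane $i$ ends to the right of
$L_i$. One that enters by column lane $j$ ends to the left of $R_{j-2}$. In
particular every path of $\pi$ is inverted with some other path, and so needs
at least one move.

\subsection{Filling the frame}

The \df{core array} is the set of cells $(u,v)$ with $1\le u\le A$ and
$1\le v\le B$. The widths divide it into \df{blocks} of sizes $a_i\times b_j$.
A set of its cells is a tangle on $A+B$ paths.

\begin{lemma}\label{fill}
Let $Z$ be a subset of the core array that performs $\sigma$, possibly after
the two entering paths of some column lanes of width $2$ have been exchanged.
Suppose that in each block the empty cells, if any, form a rectangle. Then
$\pi$ is performed by a tangle with
\[
n+B+\sum(r+s)
\]
moves, where the sum is over these $r\times s$ rectangles. All its wall paths
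are straight, and core paths cross one another only at the cells of $Z$ and at
the initial exchanges.
\end{lemma}

\begin{proof}
First shift the entry slots of each open column lane $j$ to just right of
$L_{j-1}$, and send every core path to the corresponding exit slot of its own
lane. Call the paths of the walls $R_i$ and of the row lanes rightward, and the
others leftward. Each class keeps its order, and in every inverted pair the
rightward path starts on the left. Fill the cell $(u,v)$ whenever the $u$th
rightward path and the $v$th leftward path are inverted. These two paths meet
with $u+v-2$ paths on their left, and each path meets consecutive members of the
other class. So we obtain a tangle with $n$ straight paths, a direct tangle in
the terminology of \cite{corners}.

The rows and columns of the core paths intersect in a copy of the core array,
spread out so that each block is surrounded by filled rows and columns of wall
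paths. Empty the cells that are not in $Z$. The wall paths are unaffected, and
the core paths are now routed as in $Z$. An empty $r\times s$ rectangle cuts $r$
row runs and $s$ column runs, and so adds $r+s$ moves.

It remains to restore the entry slots. Fix $j\in J$ and put $b=b_j$. Let row
$u$ belong to the last path of $R_{j-1}$, and let columns $v+1,\ldots,v+M$
belong to $L_{j-1}$. The runs in columns $v+1,\ldots,v+M+b$ begin in row $u$,
and those in rows $u+1,\ldots,u+b$ begin in column $v+M+b+1$. Fill the cells in
rows $u+1,\ldots,u+b$ and columns $v+1,\ldots,v+M$. This carries $b$ paths
across $L_{j-1}$ before they do anything else. It lengthens $M$ moves and
creates $b$ new ones. If $b=2$ and the two paths are to be exchanged, also fill
the cell $(u+1,v+M+1)$. This only lengthens one row run and one column run.
\end{proof}

\subsection{Rigidity}

Now fix an arbitrary tangle performing $\pi$. A wall is \df{intact} if it
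contains a straight path, and \df{broken} otherwise. In each intact wall choose
one straight path, its \df{guide}, denoted $\rho_i$ for $R_i$ and $\lambda_j$
for $L_j$. Since $R_i$ and $L_i$ are inverted, $\rho_i$ makes an R-move and
$\lambda_i$ makes an L-move. Hence
\begin{equation}\label{oneway}
\text{paths cross $\rho_i$ only leftward, and cross $\lambda_j$ only rightward.}
\end{equation}
A wall path never crosses the guide of a wall with the same letter. When the
relevant guides exist, we say that a path is \df{in} row lane $i$ while it is
between $\rho_{i-1}$ and $\rho_i$, and similarly for column lanes. By
\eqref{oneway}, an R-move cannot enter or leave a row lane, and an L-move cannot
enter or leave a column lane.

\begin{lemma}\label{load}
If $R_{i-1}$ and $R_i$ are intact, then the number of core paths that cross
$\lambda_k$ in row lane $i$ is the same for all guides $\lambda_k$ with
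$i\le k\le i+h-1$. Likewise, if $L_{j-1}$ and $L_j$ are intact, then the number
that cross $\rho_k$ in column lane $j$ is the same for all guides $\rho_k$ with
$j-h\le k\le j-1$.
\end{lemma}

We call this number the \df{load} of the lane.

\begin{proof}
The move of $\lambda_k$ crosses both $\rho_{i-1}$ and $\rho_i$, whose moves lie
on parallel lines. The number of swaps it makes in between depends only on the
distance between those lines. The wall paths in these swaps are exactly the
paths of $R_{i-1}\cup R_i$ that start between the two guides, whatever $k$ is.
The other swaps are with core paths. Column lanes are treated in the same way.
\end{proof}

Loads can be read off at the ends of the lanes.

\begin{lemma}\label{ends}
\begin{enumerate}[{\rm (a)}]
\item Let $2\le i\le 2h$ and $j=i+h$, and let $R_{i-1},R_i,L_{j-1},L_j$ be
intact. A core path ends in dock $i$ if and only if it crosses $\lambda_{j-1}$
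in row lane $i$ or crosses $\rho_i$ in column lane $j$. No path does both. So
the loads of these two lanes sum to the number of slots in the dock.
\item Let $R_{i-1},L_{i-1},R_i,L_i$ be intact, and suppose that no core path
starts between $R_{i-1}$ and $L_i$. Then row lane $i$ and column lane $i$ have
load $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider the wedge to the right of $\lambda_{j-1}$ and to the left of
$\rho_i$. It is empty at the start, and by \eqref{oneway} no path can leave it.
At the end, the core paths in it are those of dock $i$. These end right of
$\rho_{i-1}$ and left of $\lambda_j$, and by \eqref{oneway} they have been so
throughout. Hence each enters the wedge by exactly one of the two stated
crossings. Conversely, either crossing enters the wedge.

For (b), a path that is about to cross $\lambda_i$ in row lane $i$, or
$\rho_{i-1}$ in column lane $i$, is right of $\rho_{i-1}$ and left of
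$\lambda_i$. By \eqref{oneway} it started there, so it is not a core path.
\end{proof}

Call the open lane with index $k$ \df{sound} if all walls with indices in
\[
\{k-2,k-1,k\}+\{-h,0,h\}
\]
are intact. As $k$ ranges over $I\cup J$, these sets partition
$\{1,\ldots,3h\}$. So each broken wall makes just one open lane unsound.

\begin{lemma}\label{sound}
The load of a sound lane equals its width. Furthermore:
\begin{enumerate}[{\rm (a)}]
\item If row lane $i$ is sound, the paths in its entry slots cross $\lambda_i$
in this lane, and the paths in its exit slots cross $\lambda_{i+h-1}$ in this
lane.
\item If column lane $j$ is sound, the paths in its entry slots cross
$\lambda_{j-1}$ and afterwards cross $\rho_{j-1}$ in this lane. The paths in
its exit slots cross $\rho_{j-h}$ in this lane.
\item If all walls are intact, every closed lane with index in $[h+2,2h]$ has
load $0$.
\end{enumerate}
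\end{lemma}

\begin{proof}
Let row lane $i$ be sound. Column lane $i+h$ has load $0$ by
Lemma~\ref{ends}(b). Lemma~\ref{ends}(a) at dock $i$ then gives the load of row
lane $i$ and the claim about its exit slots. Dock $i-h$ has no slots, so column
lane $i$ has load $0$. A path in an entry slot of row lane $i$ starts in both
row lane $i$ and column lane $i$, and must cross $\lambda_i$. It cannot cross
$\rho_{i-1}$ first, since it would do so in column lane $i$. This proves (a).

Let column lane $j$ be sound. Row lane $j-h$ has load $0$ by
Lemma~\ref{ends}(b), so Lemma~\ref{ends}(a) at dock $j-h$ gives the load and the
claim about exit slots. Docks $j-h-1$, $j-1$ and $j$ have no slots. Hence column
lane $j-1$ and row lanes $j-1$ and $j$ have load $0$. A path in an entry slot of
column lane $j$ starts in row lane $j$ and column lane $j-1$, and must cross
$\rho_{j-2}$. It cannot do so in column lane $j-1$, so it crosses
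$\lambda_{j-1}$ before $\rho_{j-2}$. It cannot cross $\lambda_{j-1}$ in row lane
$j-1$, so it crosses $\lambda_{j-1}$ before $\rho_{j-1}$. Finally it cannot
cross $\lambda_j$ in row lane $j$, so it crosses $\rho_{j-1}$ in column lane
$j$. This proves (b).

The lanes in (c) end at docks with no slots, so Lemma~\ref{ends}(a) applies.
\end{proof}

If row lane $i$ and column lane $j$ are sound, their intersection is a rectangle
bounded by four guides, which we call \df{room} $(i,j)$. Paths enter it across
$\lambda_{j-1}$ or $\rho_i$, and leave it across $\lambda_j$ or $\rho_{i-1}$.
Exactly $a_i+b_j$ core paths visit it.

\section{General tangles}\label{s:general}

In this section we prove Theorem~\ref{general}. To obtain a gap proportional to
$n$ we use walls of constant thickness, so we must allow for some of them being
broken.

\subsection{Switching networks}

A \df{network} consists of $p$ \df{tracks}, a sequence of $q$ \df{switches},
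and a target permutation $\theta$ of the tracks. Each switch joins two distinct
tracks, and each track meets at least one switch. Token $c$ starts on track $c$.
A \df{setting} turns each switch on or off. The switches then act in order, and
a switch that is on exchanges the tokens on its two tracks. Token $c$ is
\df{delivered} if it finishes on track $\theta(c)$. Let $U$ be the minimum, over
all settings, of the number of undelivered tokens.

\begin{lemma}\label{network}
There is a constant $\eta>0$ such that it is NP-hard to distinguish networks
with $U=0$ from networks with $U\ge\eta(p+q)$.
\end{lemma}

\begin{proof}
We use the following form of the PCP theorem \cite[Section~2.1]{feige}.
Consider formulas in which each clause has three literals on distinct variables
and each variable occurs in five clauses. For some $\delta>0$, it is NP-hard to
distinguish satisfiable formulas of this kind from those in which every
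assignment falsifies at least a proportion $\delta$ of the clauses.

Take such a formula with $\mu$ clauses. Make two tracks $x,x'$ for each
variable, two tracks $C,C'$ for each clause, and one track $o$ for each
occurrence of a literal in a clause. If a literal of $x$ has occurrences
$o_1,\ldots,o_r$, its \df{chain} is the sequence of switches
\[
(x,o_1),\ (o_1,o_2),\ \ldots,\ (o_r,x').
\]
For $r=0$ it is the single switch $(x,x')$. The network has five phases:
\begin{enumerate}[1.]
\item the switches $(C,o)$, for all occurrences $o$ in all clauses $C$;
\item the chains of all literals, one after another;
\item the switches $(o,C')$, for all occurrences $o$ in all clauses $C$;
\item the switches of phase~1 again;
\item for each literal, its chain without the last switch, in reverse order.
\end{enumerate}
The target exchanges $x$ with $x'$ and $C$ with $C'$, and fixes the occurrence
tracks. We have $p\le7\mu$ and $q\le17\mu$.

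Suppose that the formula is satisfied by some assignment. For each clause $C$,
choose a true occurrence $o$ and turn on the three switches joining $o$ to $C$
or $C'$. Their product is the transposition of $C$ and $C'$. For each variable
$x$, turn on the switches of its false literal in phases~2 and~5. Their product
is the transposition of $x$ and $x'$. These groups of switches use disjoint sets
of tracks, so $U=0$.

Conversely, take any setting. Track $x'$ meets switches only in phase~2. So if
token $x$ is delivered, it travels along an entire chain, all of whose switches
are on. Declare the literal of that chain false. Give arbitrary values to the
variables whose tokens are undelivered.

Suppose that token $C$ is delivered. Track $C'$ meets switches only in phase~3,
so the token is on an occurrence track of $C$ at the end of phase~2. It was
therefore moved to an occurrence track $o$ of $C$ in phase~1. Phase~2 keeps it
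among the tracks belonging to the variable of $o$, and only one of these is an
occurrence in $C$. So it is still on $o$ after phase~2. If all switches in the
chain through $o$ were on, the first of them to meet $o$ would remove the token,
and no later switch of phase~2 could return it. Hence $o$ is true, unless the
token of its variable is undelivered.

Each undelivered token thus accounts for at most five false clauses. In the
unsatisfiable case $U\ge\delta\mu/5$, and we may take $\eta=\delta/120$.
\end{proof}

\subsection{From networks to tangles}

Given a network, take a frame of thickness $M=17$. It has an open row lane of
width $1$ for each token, and an open column lane of width $2$ for each switch,
with the switches in their given order. We identify switches with their indices
in $J$.

The switches cut the tracks into $p+2q$ \df{segments}, and these will be the
core paths. A segment that begins at switch $j$ gets an entry slot of column
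lane $j$, and one that ends at switch $j$ gets an exit slot of that lane. The
order within a lane is fixed arbitrarily. The row lane of token $c$ is entered
by the first segment of track $c$, and exited by the last segment of track
$\theta(c)$. Let $\pi\in S_n$ be the framed permutation, and put
\[
K=n+6q.
\]
Note that $n=306(p+q)+p+2q\le308(p+q)$ and $K\le2n$.

\begin{prop}\label{gap}
We have $\mov(\pi)\ge K+U/5$. If $U=0$ then $\mov(\pi)=K$.
\end{prop}

\begin{proof}
Suppose first that some setting delivers all tokens. Say that token $c$ arrives
at switch $j$ on segment $z$ and leaves on segment $z'$. In the core array, take
the column of lane $j$ that leads to the exit slot of $z$, and empty its cell in
the row of $c$. Use the optional exchange in Lemma~\ref{fill} to make $z'$ enter
along this column. Do this for both tokens at every switch, and fill all other
cells.

Each column now has one empty cell. Along the row of $c$, the successive
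segments used by that token each join the row at one empty cell and leave it at
the next, down the column of their exit slot. The first segment starts in the
row, and the last finishes in it. So the array performs the required
permutation. There are $2q$ empty cells, at most one per block, and $B=2q$.
Lemma~\ref{fill} gives a tangle with $n+2q+4q=K$ moves.

For the lower bound, take any tangle performing $\pi$, with $K+\Delta$ moves and
$\beta$ broken walls. Give each segment a \df{quota}: $2$ for the first segment
of a track, $3$ for the last, and $4$ for the others, which we call middle
segments. The quotas sum to $p+8q$. So $K$ is the sum of the quotas plus the
number of wall paths.

Call a core path \df{regular} if its entry and exit lanes are both sound. At
most $4\beta$ core paths are irregular. By Lemma~\ref{sound}, a regular path
makes the following crossings, in the order listed.
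\begin{itemize}
\item A first segment from row lane $i$ to column lane $j$ crosses $\lambda_i$
in row lane $i$, and then $\rho_{j-h}$ in column lane $j$.
\item A last segment from column lane $j$ to row lane $i$ crosses
$\lambda_{j-1}$, then $\rho_{j-1}$ in column lane $j$, and then
$\lambda_{i+h-1}$ in row lane $i$.
\item A middle segment from column lane $j$ to column lane $j'>j$ crosses
$\lambda_{j-1}$, then $\rho_{j-1}$ in column lane $j$, then $\lambda_j$, and
then $\rho_{j'-h}$ in column lane $j'$.
\end{itemize}
The directions of these crossings alternate, so a regular path has at least its
quota of moves. Call a core path \df{good} if it is regular and has exactly its
quota, and \df{bad} otherwise. Let $X$ be the total number of moves of the bad
paths. A bad path with $k$ moves exceeds its quota by at least $k/5$ if it is
regular, and by at least $k/5-4$ in any case. Each broken wall has at least $17$
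moves more than it has paths. Hence
\begin{equation}\label{excess}
\Delta\ \ge\ 17\beta+X/5-16\beta\ =\ \beta+X/5 .
\end{equation}

The moves of a good path are exactly those containing the crossings listed
above. Call its last R-move its \df{main move}. Any L-move before the main move
lies in its entry lane, and any L-move after it lies in its exit lane. The main
move of a good last segment lies in its exit lane.

Suppose that the row lane $i$ of token $c$ is sound and contains no R-move of a
bad path. We trace a route for $c$. The first segment of track $c$ has an R-move
in lane $i$, so it is good and this is its main move. Inductively, let $z$ be a
good path whose main move lies in lane $i$. If $z$ is a last segment, it exits
by lane $i$. It is then the last segment of track $\theta(c)$, and we stop.

Otherwise $z$ ends at a switch $j$ whose lane is sound. It crosses
$\lambda_{j-1}$ during its main move, and never crosses $\lambda_j$. Lane $i$
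has load $1$, so some other core path $z'$ crosses $\lambda_j$ in lane $i$, and
$z'$ is good by our assumption on the lane. It cannot have entered room $(i,j)$
across $\lambda_{j-1}$, because $z$ did so. It therefore entered across
$\rho_i$. Thus $z'$ has an L-move in column lane $j$ followed by an R-move in
row lane $i$. It follows that $z'$ begins at switch $j$, and that its main move
lies in lane $i$. We continue with $z'$.

This yields a sequence of segments from the start of track $c$ to the end of
track $\theta(c)$, each beginning where the previous one ends. A main move lies
in at most one row lane, so the sequences for different tokens are disjoint. At
each switch they give a partial matching of the two incoming segments to the two
outgoing ones. Completing these matchings gives a setting that delivers all
these tokens.

At most $\beta$ open row lanes are unsound, and at most $X$ of the sound ones
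contain an R-move of a bad path. By \eqref{excess}, $U\le\beta+X\le5\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The construction takes polynomial time. If $U=0$ then $\mov(\pi)=K$. If
$U\ge\eta(p+q)$ then $\mov(\pi)\ge K+\eta n/1540$. The gap statement now follows
from Lemma~\ref{network}.

For membership in NP, an optimal tangle has at most $4n$ moves \cite{moves},
each of length less than $n$. Deleting steps that contain no swap does not
increase the number of moves. So some optimal tangle has depth at most $4n^2$.
\end{proof}

\section{Simple tangles}\label{s:simple}

In this section we prove Theorem~\ref{simple}. The core now has a fixed supply
of crossings. We first show that a crossing saves more moves in a narrow room
than in a wide one. We then place the narrowest rooms so that using all of them
amounts to solving a hard problem.

\subsection{The value of a crossing}

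Fix a simple tangle performing a framed permutation, and suppose that all walls
are intact. The passage of a core path through a room is \df{direct} if the
swaps by which it enters and leaves belong to the same move. Let $d_{ij}$ be the
number of direct passages through room $(i,j)$, and let $c_{ij}$ be the number
of swaps between two core paths inside it. Put
\[
G=\sum_{i\in I,\,j\in J}(a_i+b_j).
\]
Call a room \df{narrow} if $a_i=b_j=1$. It then corresponds to a single cell of
the core array. The \df{rank} of a core path at a given time is its position
among the core paths.

\begin{lemma}\label{value}
Under these assumptions:
\begin{enumerate}[{\rm (a)}]
\item the tangle has at least $n+B+G-\sum_{i,j}d_{ij}$ moves;
\item $d_{ij}\le(1/a_i+1/b_j)\,c_{ij}$ for every room;
\item a swap of two core paths in the narrow room corresponding to cell $(u,v)$
exchanges ranks $u+v-1$ and $u+v$.
\end{enumerate}
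\end{lemma}

\begin{proof}
Every path has a first move. By Lemma~\ref{sound}(b), each of the $B$ paths that
enter by a column lane starts another move before it reaches any room. There are
$G$ passages through rooms, and a further move starts during each one that is
not direct. This proves (a).

For (b), consider a direct passage of a path $z$ from $\lambda_{j-1}$ to
$\lambda_j$. It makes as many swaps between these guides as $\rho_i$ does,
namely $b_j$ plus the number of paths of $L_{j-1}\cup L_j$ lying between them.
Its partners in these swaps are distinct. None belongs to a wall $R_k$.
Otherwise, by simplicity, $z$ would start left of that wall and end right of it,
and so would cross $\rho_k$ rightward. Hence at least $b_j$ of the partners are
core paths. Each swap has only one path going right, so there are at most
$c_{ij}/b_j$ direct passages to the right. Symmetrically, there are at most
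$c_{ij}/a_i$ to the left.

For (c), only the two swapping core paths ever visit the room. Every other core
path stays on one side of it. Those on the left are the ones that are left of
$\rho_{i-1}$ when it crosses $\lambda_{j-1}$. Of these,
$\sum_{i'<i}a_{i'}=u-1$ started left of $\rho_{i-1}$. The rest crossed it in
column lanes $i,\ldots,j-1$, and by Lemma~\ref{sound} there are
$\sum_{j'<j}b_{j'}=v-1$ of them.
\end{proof}

\subsection{Runners}

Let $\gamma\in S_m$, and let $k,l\ge0$ satisfy $k+l\le m$. Say that $\gamma$ is
\df{$(k,l)$-coverable} if it can be partitioned into $k$ increasing and $l$
decreasing subsequences, some of which may be empty. Put
\[
E=m+2,\qquad w=E(m+1),\qquad x_s=E\,\gamma(s)\quad(1\le s\le m).
\]
Among $w$ elements, call the first $k$ \df{right runners} and the last $l$
\df{left runners}. Let $\tau\in S_w$ list the left runners, then the elements
that are not runners, and then the right runners, each group in its original
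order. In every inverted pair of $\tau$, either the element that starts on the
left is a right runner, or the other element is a left runner.

\begin{lemma}\label{runners}
If $\gamma$ is $(k,l)$-coverable, then $x_1,\ldots,x_m$ is a subsequence of some
reduced word for $\tau$.
\end{lemma}

\begin{proof}
Colour the terms of the increasing subsequences red and the others blue. The
level of a red term is the length of the longest decreasing red subsequence
ending at it. Levels are at most $k$, and the red terms of each level increase.
Assign those of level $r$ to the $r$th right runner, counted from the right.
Assign blue terms to left runners symmetrically. For $s=1,\ldots,m$ in turn,
move the runner assigned to term $s$ in its own direction until it has made the
swap at position $x_s$.

We check by induction that this is possible without two runners of the same kind
crossing. Consider a red term $s$ of level $r$. Apart from its own turns, the
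assigned runner is displaced only when a left runner passes it, which pushes it
one place to the right. If it last served position $x\le x_s-E$, it is now at
most at $x+1+l\le x_s$. If it has not yet served, it is at most at
$k+l\le x_s$. So it has not passed the swap position. If $r>1$, there is an
earlier and larger red term of level $r-1$. The right runners ahead of ours are
therefore beyond $x_s+E$, and are not in the way. Blue terms are symmetric.

Every swap made creates an inversion of $\tau$. Swapping neighbours that are out
of their final order now completes the word to a reduced word for $\tau$.
\end{proof}

\subsection{The reduction}

Put $P=4w(m+1)$. We use a core array with $A=2P$ rows and $B=2(P+w)$ columns,
divided into $2\times2$ \df{squares}. For $1\le y\le P$ and $1\le v\le P+w$,
square $(y,v)$ lies in rows $2(P-y)+1$ and $2(P-y)+2$ and in columns $2v-1$ and
$2v$. Its cells have positions
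\begin{equation}\label{positions}
2P+2(v-y)+\{-1,0,1\}.
\end{equation}
Call the core paths $2P+1,\ldots,2P+2w$ \df{active}, and group them into $w$
consecutive pairs. Let $\sigma$ permute these pairs according to $\tau$, keeping
the order within each pair, and fix all other core paths. Then
$\inv(\sigma)=4\inv(\tau)$. For $1\le x<w$, a filled square $(y,y+x)$ exchanges
the pairs in places $x$ and $x+1$. An empty square does nothing. We may read the
squares in order of increasing $y$, and of increasing $v$ for each $y$.

Mark the following double rows $y$ and double columns $v$:
\begin{itemize}
\item the \df{test rows} $y_s=4ws$ and the \df{test columns} $v_s=y_s+x_s$, for
$1\le s\le m$;
\item the \df{sweep rows} $4ws+w<y\le 4ws+2w$, for $0\le s\le m$.
\end{itemize}
Since $0<x_s<w$, the only squares with both coordinates marked and
$0\le v-y\le w$ are the $m$ \df{test squares} $(y_s,v_s)$.

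Make each marked double row or column into two open lanes of width $1$, and each
unmarked one into a single open lane of width $2$. Take thickness $M=B+G+1$, and
let $\pi\in S_n$ be the framed permutation. Its size is polynomial in $m$. Put
\[
K=n+B+G-6\inv(\tau)-2m .
\]

\begin{prop}\label{cover}
We have $\smov(\pi)\le K$ if and only if $\gamma$ is $(k,l)$-coverable.
\end{prop}

\begin{proof}
Suppose that $\gamma$ is $(k,l)$-coverable, and take the word from
Lemma~\ref{runners}. The letters $x_1,\ldots,x_m$ cut it into $m+1$ factors. By
bubble sort, every permutation in $S_w$ has a reduced word that is a subsequence
of $w$ repetitions of $1,2,\ldots,w-1$. Replace each factor by such a word; the
whole remains a reduced word for $\tau$. Realize the factors by filling squares
in the $m+1$ groups of sweep rows, and realize each $x_s$ by filling its test
square. Leave all other squares empty.

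This array performs $\sigma$, and each block is either full or empty. By
Lemma~\ref{fill} we obtain a tangle whose number of moves is $n+B+G$ minus the
sum of $a_i+b_j$ over the full blocks. A test square consists of four
$1\times1$ blocks and contributes $8$ to that sum. Each of the other
$\inv(\tau)-m$ filled squares consists of two $1\times2$ blocks and contributes
$6$. So the tangle has $K$ moves. It is simple, because the word is reduced and
the wall paths are straight.

Conversely, take a simple tangle with at most $K$ moves. Since $K<n+M$, all
walls are intact. Only active core paths cross other core paths. By
Lemma~\ref{value}(c) and \eqref{positions}, a narrow room with $c_{ij}>0$
therefore lies in a square with $0\le v-y\le w$, and so in a test square. There
are $4m$ narrow rooms in test squares, and each has $c_{ij}\le1$.
Lemma~\ref{value}(b) gives $d_{ij}\le\frac32c_{ij}+\frac12$ for these rooms, and
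$d_{ij}\le\frac32c_{ij}$ for all others. Hence
\[
\sum_{i,j}d_{ij}\ \le\ \tfrac32\inv(\sigma)+\tfrac12\cdot4m\ =\ 6\inv(\tau)+2m .
\]
By Lemma~\ref{value}(a), equality holds. Thus $d_{ij}=2$ and $c_{ij}=1$ in every
room of every test square.

Consider test square $s$. All passages through its four rooms are direct, and by
Lemma~\ref{sound}(c) no core path can turn into the closed lanes between them.
So two core paths run along its two row lanes, two run along its two column
lanes, and each of the former crosses each of the latter rightward. These four
pairs are inverted. If one of the former paths does not belong to a right
runner, then both of the latter belong to left runners. Colour term $s$ red if
both of the former belong to right runners, and blue otherwise. In either case,
say that the two runner paths in question \df{serve} $s$.

In a simple tangle, the rank of a path belonging to a right runner never
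decreases. Suppose that such a path serves $s$ and $s'>s$. It reaches test
square $s$ first, since $v_s<v_{s'}$. By Lemma~\ref{value}(c) and
\eqref{positions}, $2x_s-1\le 2x_{s'}+1$, and so $\gamma(s)<\gamma(s')$. A
decreasing red subsequence of length $r$ is therefore served by $2r$ distinct
paths of right runners. There are only $2k$ such paths, so $r\le k$. Grouping
the red terms by level, as in Lemma~\ref{runners}, partitions them into $k$
increasing subsequences. Symmetrically, the blue terms form $l$ decreasing
subsequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Wagner \cite{wagner} proved that it is NP-complete to decide, given
$\gamma\in S_m$ and $c\le m$, whether $\gamma$ can be partitioned into at most
$c$ monotone subsequences. This holds exactly when $\gamma$ is
$(k,c-k)$-coverable for some $0\le k\le c$. By Proposition~\ref{cover}, it can
be decided from $c+1$ values of $\smov$.
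\end{proof}

\section{Solid tangles}\label{s:solid}

\begin{proof}[Proof of Theorem~\ref{solid}]
The lower bound is a counting argument, in the spirit of the cluster bound of
\cite{moves}. A solid tangle of depth at most $D$ is determined by its boundary.
The top and bottom have at most $n$ steps each, the two sides have at most $D+1$
steps each, and there are two choices for every step. Allowing for the four
lengths and the horizontal position, there are at most
$(n+1)^3(D+2)^2\,4^{n+D+1}$ such tangles. For $D\le\frac12n\log_2n-2n$ this is
at most $(n/4)^n$ times a polynomial in $n$, which is $o(n!)$.

For the upper bound, choose integers $1\le\ell_t\le n-2$ with $\ell_1=1$ and
$\ell_{t+1}=\ell_t\pm1$. At step $t$, make all the swaps at positions
$x\equiv t\pmod 2$ with $\ell_t\le x\le n-1$. The resulting tangle is solid.

After step $t$, regard the elements in positions $1,\ldots,\ell_t-1$ as a
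\df{stack}, with its top on the right. Arrange the others in a \df{queue} as
follows. First read positions $\ell_t,\ell_t+2,\ldots$ from left to right. Then
read the remaining positions from right to left, finishing with $\ell_t+1$.

At the next step, the elements in the first part of the queue, except possibly
its head, go one place left. Those in the second part go one place right, except
that an element in position $n$ stays there and joins the first part. Their
order in the queue is preserved. If $\ell_{t+1}=\ell_t+1$, the head of the queue
stays in place and becomes the top of the stack; call this a push. If
$\ell_{t+1}=\ell_t-1$, the head swaps with the top of the stack. It remains the
head, and its partner becomes the last element of the queue; call this a pop. We
can therefore carry out any sequence of pushes and pops that keeps the size of
the stack between $0$ and $n-3$.

Given a set $S$ of at most $n-4$ elements, define a \df{pass} as follows. Start
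with an empty stack. Push each of the $n$ elements in turn, and pop it again at
once unless it belongs to $S$. Finally pop all of $S$. This takes $2n$ steps.
Afterwards the queue holds the elements outside $S$ in their previous order,
followed by those of $S$ in reverse order.

When the stack is empty, the order of the queue determines the permutation.
Label the elements $0,\ldots,n-1$ in the queue order that corresponds to $\pi$.
It remains to sort the queue by label, starting from its state after step~$1$.
We use a reflected radix sort. Let $b=\lceil\log_2n\rceil$, and define keys
$0\le\kappa_i(e)<2^i$ by
\[
\kappa_b(e)=e,\qquad
\kappa_{i-1}(e)=\min\{\kappa_i(e),\,2^i-1-\kappa_i(e)\}.
\]
For $i=1,\ldots,b$, make a pass with $S=\{e:\kappa_i(e)\ge2^{i-1}\}$. Since
$\kappa_0=0$, induction shows that the queue is in non-decreasing order of
$\kappa_i$ after pass $i$. The set used in this pass consists of the labels
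whose residue modulo $2^{i+1}$ lies in $[2^{i-1},3\cdot2^{i-1})$. It has at most
$2n/3\le n-4$ elements, so the pass is allowed. The total depth is $1+2nb$.
\end{proof}

\section*{Open problems}

\begin{enumerate}[1.]
\item What is the best approximation factor for $\mov$ achievable in polynomial
time? If $\mathrm P\ne\mathrm{NP}$, it is greater than $1$ and at most $4$.
\item Can $\smov$ be approximated within a constant factor? The construction of
\cite{moves} gives a factor $\lceil\log_2n\rceil$, while Theorem~\ref{simple}
does not exclude an approximation scheme.
\item What is the complexity of minimizing the largest number of moves in a
single path? Our reductions rely on most wall paths being straight, and a bound
per path does not enforce this.
\item Is the worst-case depth of solid tangles asymptotic to $c\,n\log_2n$ for
some constant $c$? By Theorem~\ref{solid}, such a constant would lie in
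$[\frac12,2]$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{trees}
O.~Aichholzer, E.~D. Demaine, M.~Korman, A.~Lubiw, J.~Lynch, Z.~Mas\'arov\'a,
M.~Rudoy, V.~Vassilevska~Williams, and N.~Wein.
Hardness of token swapping on trees.
In \emph{Proc.\ ESA}, 2022. arXiv:2103.06707.

\bibitem{corners}
S.~Bereg, A.~E. Holroyd, L.~Nachmanson, and S.~Pupyrev.
Drawing permutations with few corners.
In \emph{Proc.\ Graph Drawing}, 2013. arXiv:1306.4048.

\bibitem{moves}
S.~Bereg, A.~E. Holroyd, L.~Nachmanson, and S.~Pupyrev.
Representing permutations with few moves.
arXiv:1508.03674, 2015.

\bibitem{rc}
N.~Bergeron and S.~Billey.
RC-graphs and Schubert polynomials.
\emph{Experiment.\ Math.}, 2:257--269, 1993.

\bibitem{eis}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM J.\ Comput.}, 5:691--703, 1976.

\bibitem{feige}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
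\emph{J.\ ACM}, 45:634--652, 1998.

\bibitem{felsner}
S.~Felsner and M.~Pergel.
The complexity of sorting with networks of stacks and queues.
In \emph{Proc.\ ESA}, 2008.

\bibitem{firman}
O.~Firman, P.~Kindermann, A.~Ravsky, A.~Wolff, and J.~Zink.
Computing height-optimal tangles faster.
In \emph{Proc.\ Graph Drawing}, 2019. arXiv:1901.06548.

\bibitem{gjmp}
M.~R. Garey, D.~S. Johnson, G.~L. Miller, and C.~H. Papadimitriou.
The complexity of coloring circular arcs and chords.
\emph{SIAM J.\ Algebraic Discrete Methods}, 1:216--227, 1980.

\bibitem{ksy}
J.~Kawahara, T.~Saitoh, and R.~Yoshinaka.
The time complexity of permutation routing via matching, token swapping and a
variant.
\emph{J.\ Graph Algorithms Appl.}, 23:29--70, 2019. arXiv:1612.02948.

\bibitem{knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, 1973.

\bibitem{tarjan}
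R.~Tarjan.
Sorting using networks of queues and stacks.
\emph{J.\ ACM}, 19:341--346, 1972.

\bibitem{wagner}
K.~Wagner.
Monotonic coverings of finite sets.
\emph{Elektron.\ Informationsverarb.\ Kybernet.}, 20:633--639, 1984.

\bibitem{wang}
D.~C. Wang.
Novel routing schemes for IC layout, part I: two-layer channel routing.
In \emph{Proc.\ Design Automation Conference}, 1991.

\end{thebibliography}
\end{document}
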